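\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\op}{\operatorname}
\newcommand{\Sp}{\op{Sp}}
\newcommand{\GL}{\op{GL}}
\newcommand{\SL}{\op{SL}}
\newcommand{\SO}{\op{SO}}
\newcommand{\PGL}{\op{PGL}}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\Ad}{\op{Ad}}
\newcommand{\tr}{\op{Tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Holomorphic forms with level]{The degrees of holomorphic differential forms on Siegel modular varieties with level structure}
\author{Claude}
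\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $g\ge2$ and $n\ge2$ we determine the degrees in which the moduli space of principally polarized abelian $g$-folds with full level $n$ structure has a non-zero holomorphic differential form. Below the top degree we do the same for Igusa's groups $\Gamma_g(n,2n)$, $n$ even, and for $\Gamma_g^*(2,4)$.
\end{abstract}
\maketitle

\section*{Introduction}
Let $\Gamma$ be a subgroup of finite index in $\Gamma_g=\Sp_{2g}(\ZZ)$, $g\ge2$. The variety $\calA_g(\Gamma)=\calH_g/\Gamma$ has dimension $N=g(g+1)/2$, and we write $\Omega^k(\Gamma)$ for the space of holomorphic $k$-forms on a smooth projective model of it. These birational invariants have been studied since Freitag \cite{Fre75} used them to disprove unirationality. Weissauer \cite{Wei83} showed that for $k>0$ they vanish unless $k$ is one of the numbers
$$
 k_\al:=\al g-\al(\al-1)/2,\qquad 1\le\al\le g.
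$$
Theta series show that these degrees occur when $\Gamma$ is small enough. The problem is to decide which of them occur for a given group.

The degree $k_{g-1}=N-1$ has received the most attention, because of its connection with special divisors \cite{Wei87}. Freitag \cite{Fre78} and Salvati Manni \cite{SM87} found such forms for $\Gamma_g$ when $g\equiv1\pmod 4$, $g\ne5,13$. Dalla Piazza, Fiorentino, Grushevsky, Perna and Salvati Manni \cite[Theorem 1]{DFGPS} obtained a result in every genus: $\Omega^{N-1}(\Gamma)\neq0$ for $\Gamma=\Gamma_g(2,4)$ if $g$ is odd, and for the index two subgroup $\Gamma_g^*(2,4)$ if $g$ is even. Their construction was developed further in \cite{Per15}. More recently Arthur's multiplicity formula has been applied to holomorphic forms by Canning, Petersen and Ta\"ibi \cite{CPT26}, for $\Gamma_g$ in degrees at most $23$, and by Horinaga and Ma \cite{HM26}, for some orthogonal modular varieties. Both papers work with everywhere unramified representations.

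We solve the problem, in all genera and all degrees, for every principal congruence subgroup of level at least two.

\begin{thm}\label{thm:principal}
Let $g\ge2$, $n\ge2$ and $1\le\al\le g$. The space $\Omega^{k_\al}(\Gamma_g(n))$ is zero in the following cases, and non-zero in all others:
\begin{itemize}
\item[(i)] $\al$ is odd, $3\al\le2g$, and $-1$ is a square modulo $n$;
\item[(ii)] $\al=1$, and either $n=3$ and $3\nmid g$, or $n=4$ and $g$ is odd;
\item[(iii)] $n=2$ and $(g,\al)$ is one of $(2,2)$, $(3,2)$, $(3,3)$, $(4,3)$, $(6,2)$, or $n=3$ and $(g,\al)=(2,2)$.
\end{itemize}
\end{thm}

For the groups used in \cite{DFGPS}, and for all of Igusa's groups of even level, the answer is as follows.

\begin{thm}\label{thm:igusa}
Let $n\ge2$ be even and $1\le\al<g$. Then $\Omega^{k_\al}(\Gamma_g(n,2n))=0$ if and only if {\rm(i)} holds or $(n,g,\al)=(2,4,3)$. If $g$ is even, then $\Omega^{k_\al}(\Gamma^*_g(2,4))\ne0$ for all $1\le\al<g$.
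\end{thm}

For odd $g$ the groups $\Gamma_g^*(2,4)$ and $\Gamma_g(2,4)$ define the same variety. In degree $N-1$ we get the following sharpening of \cite[Theorem 1]{DFGPS}.

\begin{cor}\label{cor:N-1}
We have $\Omega^{N-1}(\Gamma_g(2,4))\ne0$ if and only if $g\ne2,4$, and $\Omega^{N-1}(\Gamma_g(2))\ne0$ if and only if $g\ge5$. For $g\ge5$ we have $\Omega^{N-1}(\Gamma)\ne0$ for every proper normal subgroup $\Gamma\subset\Gamma_g$ of finite index.
\end{cor}

Theta series in degree $k_\al$ come from lattices of rank $2\al$. If $\al$ is odd, the quadratic character of such a lattice is odd, so its level cannot divide $n$ when $-1$ is a square modulo $n$. The main content of Theorem \ref{thm:principal} is that this obstruction applies to all holomorphic forms when $3\al\le2g$, and disappears when $3\al>2g$, with two exceptions in level two.

The full modular group is not treated here. We claim no novelty in genus two (see \cite{Wei88,HS02}), or for the existence of top degree forms in large level. Sections \ref{sec:review}--\ref{sec:new} rely on Arthur's classification \cite{Art13}, whose last outstanding ingredients are supplied by the preprints \cite{AGIKMS,HD26}.

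Section \ref{sec:def} fixes the notation. In Section \ref{sec:theta} we exhibit non-zero theta series, and in Section \ref{sec:sing} we account for the exceptions that involve singular forms. Section \ref{sec:review} states the results on Arthur packets that we need. We use them for vanishing in Section \ref{sec:van}, and for existence in Section \ref{sec:new}, where the theorems are proved.

\section{Definitions and notation}\label{sec:def}

\subsection{Siegel modular forms}
Write $A,B,C,D$ for the blocks of a symplectic matrix, and $\Gamma_g(n)$ for the kernel of reduction modulo $n$. For even $n$, the normal subgroup $\Gamma_g(n,2n)$ of $\Gamma_g$ consists of the elements of $\Gamma_g(n)$ with $\op{diag}B\equiv\op{diag}C\equiv0\bmod 2n$. The subgroup $\Gamma_g^*(2,4)\subset\Gamma_g(2,4)$ is defined by $\tr(A-1_g)\equiv0\bmod4$. It is the kernel of $v_\Theta^2$, where $v_\Theta$ is the multiplier of the second order theta constants. When a prime $p$ is fixed, $K$, $K(n)$ and $K(n,2n)$ denote the closures of $\Gamma_g$, $\Gamma_g(n)$ and $\Gamma_g(n,2n)$ in $\Sp_{2g}(\QQ_p)$.

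Let $\rho_\al$ be the representation of $\GL_g(\CC)$ of highest weight $(g+1,\dots,g+1,\al,\dots,\al)$, where $g+1$ occurs $\al$ times. For $\al<g$ the space $\Omega^{k_\al}(\Gamma)$ is the space $[\Gamma,\rho_\al]$ of modular forms of weight $\rho_\al$ \cite{FP82,Wei83}. For $\al=g$ it is the space of cusp forms of weight $g+1$. In both cases the forms are square integrable \cite[Satz 7]{Wei83}. Throughout we put
$$
 \nu:=g-\al+1,\qquad d:=2(g-\al)+1.
$$
Note that $3\al>2g$ is equivalent to $\al\ge d$.

\subsection{Theta series}
Let $V$ be a positive definite rational quadratic space of dimension $2\al$, with $Q(x)=(x,x)/2$. Let $w=(w_1,\dots,w_\al)$ be a basis of a maximal isotropic subspace of $V\otimes\CC$. For $y\in V^g$ we have vectors $(y,w_j)\in\CC^g$, and we set
$$
 P_w(y):=\big((y,w_1)\wedge\dots\wedge(y,w_\al)\big)^\nu\in\Sym^\nu(\Lambda^\al\CC^g).
$$
These polynomials span the pluriharmonic forms of type $\rho_\al\otimes\det^{-\al}$ \cite{KV78}. For a Schwartz function $\varphi$ on the finite ad\`eles of $V^g$, the series
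\begin{equation}\label{eq:theta}
 \sum_{y\in V^g}\varphi(y)P_w(y)e^{\pi i\tr((y,y)\tau)}
\end{equation}
is a modular form of weight $\rho_\al$. The group $\Gamma_g$ acts on such series through the Weil representation on $\varphi$, just as it does when $P_w$ is omitted \cite{Fre91}.

In particular, let $M$ be a positive definite even lattice of rank $2\al$ and level dividing $n$, so that $n(x,x)\in2\ZZ$ for all $x$ in the dual lattice $M^*$. For $x\in M^g$ we then have
$$
 \vartheta_{M,x,w}:=\sum_{y\in x+(nM^*)^g}P_w(y)e^{\pi i\tr((y,y)\tau)/n}\in\Omega^{k_\al}(\Gamma_g(n)).
$$
For $\al=g$ this is a cusp form because $P_w$ vanishes on linearly dependent tuples. If $M=A_1^{2\al}$ and $n=4$, the series without $P_w$ is a product of $2\al$ second order theta constants. In this case $\vartheta_{M,x,w}$ is therefore modular for $\Gamma_g^*(2,4)$, and for $\Gamma_g(2,4)$ if $\al$ is even.

\section{Non-vanishing of theta series}\label{sec:theta}
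Choose linearly independent roots (vectors of norm $2$) $x_1,\dots,x_\al\in M$, and put $x_i=0$ for $i>\al$. The Fourier coefficient of $\vartheta_{M,x,w}$ at the Gram matrix of $x$ is $c(w)(e_1\wedge\dots\wedge e_\al)^\nu$, where
\begin{equation}\label{eq:c}
 c(w)=\sum_y\det\big((y_i,w_j)\big)^\nu .
\end{equation}
The sum is over the $\al$-tuples of roots $y_i\equiv x_i\bmod nM^*$ with the same Gram matrix as the $x_i$. The term $y=x$ is non-zero for a suitable $w$: take $w_j=u_j+iu_j'$, where the $u_j$ and the $u'_j$ are orthonormal bases of the span of the $x_i$ and of its orthogonal complement.

\begin{prop}\label{prop:theta}
Let $n\ge2$. Suppose that $\al$ is even or that $-1$ is not a square modulo $n$, and that neither {\rm(ii)} nor {\rm(iii)} holds. Then some $\vartheta_{M,x,w}\in\Omega^{k_\al}(\Gamma_g(n))$ is non-zero.
\end{prop}
\begin{proof}
The difference of two roots has norm at most $8$. So if the minimal norm of $nM^*$ exceeds $8$, then \eqref{eq:c} has a single term and we are done.

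\emph{The case $n\ge5$.} The minimal norm of $nM^*$ is at least $2n>8$, so we only need some $M$ with $\al$ independent roots. If $-1$ is not a square modulo $n$, then $n$ has a divisor $q$ which is $4$ or a prime congruent to $3$ modulo $4$. We take $\al$ copies of the principal binary lattice of discriminant $-q$.

Otherwise $\al$ is even and $n$ has a prime divisor $q\equiv1\bmod4$. Choose a prime $\ell\equiv3\bmod4$ that is not a square modulo $q$. By reciprocity $\ell$ divides $q+4b^2$ for some $b$, so $q+4b^2=(4c_1-1)(4c_2-1)$ with $c_1,c_2\ge1$. The matrix
$$
\begin{pmatrix}2&0&1&0\\0&2&0&1\\1&0&2c_1&b\\0&1&b&2c_2\end{pmatrix}
$$
is even and positive definite of determinant $q$, hence of level $q$. We take $\al/2$ copies of this lattice.

\emph{The case $n\le4$, $\al\ge4$.} Take $M=E_8^j\perp M_0$, where $j=\lfloor\al/4\rfloor$ and $M_0$ is a sum of copies of $D_4$, $A_2$ or $A_1^2$, according as $n=2$, $3$ or $4$. Since $\al\le8j$, we can choose the $x_i$ among the simple roots of $E_8^j$. A root $y_i\equiv x_i$ lies in the same copy of $E_8$ as $x_i$. Hence $y_i=x_i$, or $n=2$ and $y_i=-x_i$. If $n=2$, then $\al$ is even, and we choose the $x_i$ in each copy to form a connected diagram with an even number of nodes. The Gram matrix forces the signs to be constant on each diagram, so all terms of \eqref{eq:c} are equal.

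\emph{The cases $(n,\al)=(3,3),(4,3),(4,2)$.} Take $M=E_6,D_6,D_4$. The minimal norms of $nM^*$ are $12,16,16$.

\emph{The cases $(n,\al)=(3,1),(4,1)$.} Take $M=A_2,A_1^2$. Then $c(w)=(x_1,w_1)^g\sum\zeta^g$, summed over $\zeta^3=1$ and over $\zeta^2=1$ respectively. This is non-zero outside (ii).

\emph{The case $(n,\al)=(3,2)$.} Take $M=A_2^2$, with one $x_i$ in each copy. Choose orthonormal bases $u_1,u_2$ and $u_1',u_2'$ of the two planes with $x_1=\sqrt2u_1$ and $x_2=\sqrt2u_2'$, and put $w_j=u_j+iu_j'$. Each $y_i$ is obtained from $x_i$ by a rotation through a multiple of $2\pi/3$. Thus $c(w)=3(2i)^\nu(1+2(-1/2)^\nu)$, which is non-zero for $\nu=g-1\ge2$.

\emph{The case $(n,\al)=(2,2)$.} Realize $M=D_4$ as the Hurwitz order in the quaternions $\mathbb H$, so that $M/2M^*$ is its residue field $\FF_4$. Take $x_1=1$, and for $x_2$ a unit of order three. Then $y_1$ runs over the quaternion group of order $8$. Independently, $\bar y_1y_2$ runs over the four conjugates of $x_2$ under $M^\times$, whose imaginary parts form a regular tetrahedron.

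Write $\Lambda^2\mathbb H=\Lambda^+\oplus\Lambda^-$, where the summands are identified with $\op{Im}\mathbb H$ by $y_1\wedge y_2\mapsto\op{Im}(\bar y_1y_2)$ and $\op{Im}(y_2\bar y_1)$. The vectors $w_1\wedge w_2$ are exactly the non-zero isotropic vectors of $\Lambda^+_\CC$ and of $\Lambda^-_\CC$. Using $\Lambda^+_\CC$ we get $c(w)=8(z_1^\nu+\dots+z_4^\nu)$, where $(z_i)$ is an arbitrary non-zero solution of $\sum z_i=\sum z_i^2=0$. For the roots of $z^4-z-1$ we have
$$
 \sum_{m\ge1}(z_1^m+\dots+z_4^m)\,t^m/m=-\log(1-t^3-t^4).
$$
The coefficient of $t^\nu$ is positive unless $\nu=1,2,5$, that is, unless $g=2,3,6$.
\end{proof}

For Igusa's groups we need three more constructions.

\begin{prop}\label{prop:igusa}
{\rm(a)} If $g-\al$ is odd, then $\Omega^{k_\al}(\Gamma_g^*(2,4))\ne0$.

{\rm(b)} $\Omega^{k_2}(\Gamma_6(2,4))\ne0$.

{\rm(c)} If $g$ is odd, then $\Omega^{k_1}(\Gamma_g(4,8))\ne0$.
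\end{prop}
\begin{proof}
For (a) take $M=A_1^{2\al}$ and $n=4$. Then $y_i=\pm x_i$ in \eqref{eq:c}, and all terms are equal because $\nu$ is even.

For (b) take $M=A_1^4$ and $n=4$, let $x_1,\dots,x_4$ be its simple roots, and put $x_5=x_6=0$. The Fourier coefficient at the Gram matrix of $x$ is
$$
 \sum_{\ep\in\{\pm1\}^4}\Big(\sum_{i<j\le4}\ep_i\ep_j\,p_{ij}\,e_i\wedge e_j\Big)^5,\qquad p_{ij}=(x_i\wedge x_j,w_1\wedge w_2).
$$
The monomial $(e_1\wedge e_2)^3(e_1\wedge e_3)(e_2\wedge e_3)$ has coefficient $320\,p_{12}^3p_{13}p_{23}$, which is non-zero for general $w$.

For (c) consider
$$
 \sum_{u\in\ZZ^g+e_1/2,\ v\in\ZZ^g}e^{\pi iu_1}(u+iv)^g\,e^{\pi i(u^t\tau u+v^t\tau v)}.
$$
This series has the shape \eqref{eq:theta}. Its multiplier is that of a product of two theta functions with half-integral characteristics, which is trivial on $\Gamma_g(4,8)$. The terms $u=\pm e_1/2$, $v=0$ give the non-zero Fourier coefficient $2i(e_1/2)^g$.
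\end{proof}

\section{Singular forms of small level}\label{sec:sing}
If $2\al<g$, modular forms of weight $\rho_\al$ are singular. By a theorem of Howe \cite{How81} (see also \cite{Fre91}), each of them is then a finite sum of series \eqref{eq:theta}. If the form is modular for $\Gamma_g(n)$, we may average, and so assume that each $\varphi$ is a product of local functions fixed by $K(n)$. The next lemma restricts these local functions.

\begin{lm}\label{lm:weil}
Let $V$ be a quadratic space over $\QQ_p$ of even dimension less than $g$, and let $\varphi\in\calS(V^g)$ be non-zero and fixed by $K(n)$. Let $V_0$ be the anisotropic kernel of $V$, and let $R$ be the lattice $\{x\in V_0:nQ(x)\in\ZZ_p\}$.

{\rm(a)} We have $R^*\subset R$. If $V=V_0$, then $\varphi$ is a function on $(R/R^*)^g$.

{\rm(b)} If $V_0$ is similar to the norm form of a quadratic extension with different $\mathfrak d$, then $n\mathfrak d^{-1}R\subset R^*$. In particular $\mathfrak d$ divides $n$.

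{\rm(c)} If $V$ is a hyperbolic plane and $p\nmid n$, then $\varphi$ is fixed by $\ZZ_p^\times\subset\SO(V)$.
\end{lm}
\begin{proof}
Suppose first that $V=V_0$. Invariance under the translations in $K(n)$ shows that $\varphi$ is supported on $R^g$. The same holds for its Fourier transform, as $K(n)$ is normal in $K$. So $\varphi$ is invariant under $(R^*)^g$, which gives (a) in this case.

For a hyperbolic plane $H$, a partial Fourier transform identifies $\calS(H^g)$ with $\calS(\QQ_p^{2g})$, where the symplectic group acts linearly and $\ZZ_p^\times$ acts by homotheties. Since $K$ is transitive on primitive vectors, this gives (c).

If $V=H\perp V'$, view $\varphi$ as a function $\QQ_p^{2g}\to\calS(V'^g)$. After translating by $K$, it is non-zero at a multiple of the first basis vector. Its value there is fixed by the group $K(n)$ of genus $g-1$, so $\calS(V'^{g-1})$ has a non-zero fixed vector. Now (a) follows by induction.

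In (b), we may identify $R$ with the ring of integers and $Q$ with $c$ times the norm, where $nc\in\ZZ_p$. Then $R^*=c^{-1}\mathfrak d^{-1}R\supset n\mathfrak d^{-1}R$.
\end{proof}

\begin{prop}\label{prop:sing}
We have $\Omega^{k_\al}(\Gamma_g(n))=0$ in case {\rm(ii)} with $g\ge3$, and for $(n,g,\al)=(2,6,2)$.
\end{prop}
\begin{proof}
In both cases $2\al<g$. It suffices to show that \eqref{eq:theta} vanishes when $\varphi=\prod\varphi_p\neq0$ and every $\varphi_p$ is fixed by $K(n)$.

In case (ii), $V$ is similar to the norm form of an imaginary quadratic field $E$. By the lemma its different $\mathfrak d$ divides $n$. If $n=3$, then $E=\QQ(\sqrt{-3})$, and we let $\zeta$ be a primitive cube root of unity. If $n=4$, then $E$ is $\QQ(i)$ or $\QQ(\sqrt{-2})$, and we let $\zeta=-1$. In each case $\zeta\equiv1\bmod n\mathfrak d^{-1}$, so by the lemma $\zeta$ fixes every $\varphi_p$. But $P_w(\zeta y)=\zeta^{\pm g}P_w(y)$ and $\zeta^g\ne1$, so the series vanishes.

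Now let $(n,g,\al)=(2,6,2)$. For odd $p$ the lattice $R$ is integral and contains $R^*$, so $V\otimes\QQ_p$ has a self-dual lattice. By Howe's description of spherical vectors \cite[\S10]{How79}, $\varphi_p$ is then a combination of characteristic functions of sets $L^g$ with $L$ self-dual. Also the determinant of $V$ is $1$ or $2$ modulo squares. It is not $2$, since the different of $\QQ_2(\sqrt2)$ does not divide $2$.

Thus $V$ is the definite quaternion algebra ramified at $2$, and we may take $Q$ to be half the norm. At $p=2$ the lattice $R$ is the maximal order and $R/R^*=\FF_4$. Since $D_4$ is alone in its genus, our series is a combination of the $\vartheta_{M,x,w}$ with $M$ the Hurwitz order and $x\in M^6$.

Conjugation by $M^\times$ acts trivially on $M/2M^*$, and acts on $\Lambda^\pm$ through the rotation group of the tetrahedron. So $\vartheta_{M,x,w}$ depends linearly on the average of the harmonic tensor $(w_1\wedge w_2)^5$ over this group. The invariant harmonic polynomials have Hilbert series $(1+t^6)/((1-t^3)(1-t^4))$, which has no term of degree five. Hence the average is zero.
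\end{proof}

\section{Review of Arthur packets for the symplectic group}\label{sec:review}
Let $L_\al$ be the unitary lowest weight module of $\Sp_{2g}(\RR)$ of weight $\rho_\al$. By square integrability and strong approximation, $\Omega^{k_\al}(\Gamma)\ne0$ if and only if there is a discrete automorphic representation $\pi$ of $\Sp_{2g}$ with $\pi_\infty=L_\al$ and with a non-zero vector fixed by the closure of $\Gamma$.

\subsection{The multiplicity formula}
A global parameter is a formal sum $\psi=\bigoplus\Pi_i[d_i]$ of distinct terms of orthogonal type, with trivial determinant. Here $\Pi_i$ is a self-dual cuspidal representation of $\GL_{m_i}$, the symbol $[d_i]$ is the $d_i$-dimensional representation of Arthur's $\SL_2$, and $\sum m_id_i=2g+1$. Each place $v$ has a packet $\Pi(\psi_v)$. Its members $\pi_v$ carry characters $\langle\cdot,\pi_v\rangle$ of the component group of the centralizer of $\psi_v$ in $\SO_{2g+1}(\CC)$. We use the standard Whittaker normalization.

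We only meet parameters whose infinitesimal character has eigenvalues (weights) $0,\pm1,\dots,\pm g$. Exactly one summand $\Pi_0[d_0]$ then has odd dimension. The $\Pi_i$ have regular weights and are tempered at all places, by \cite{Car12} after a base change and a twist. For $i\ne0$ let $s_i$ act by $-1$ on the $i$-th summand and trivially on the others.

\smallskip
(A1) \cite[Theorem 1.5.2]{Art13} Every discrete automorphic representation belongs to the packet of some $\psi$. A member $\bigotimes\pi_v$ of this packet occurs in the discrete spectrum if, for all $i\ne0$,
$$
 \prod_v\langle s_i,\pi_v\rangle=\prod_{j\ne i}\ep(\tfrac12,\Pi_i\times\Pi_j)^{\min(d_i,d_j)}.
$$

(A2) \cite{AMR18,MR18} The packet $\Pi(\psi_\infty)$ contains $L_\al$ if and only if $d_0=d$. In that case $\langle s_i,L_\al\rangle=(-1)^{d_i/2}$ whenever $m_i=2$ and $d_i$ is even.

\smallskip
Indeed, the packet consists of the modules $A_{\mathfrak q}$ with Levi subgroups $\prod U(p_j,q_j)\times\Sp_{d_0-1}(\RR)$, and its lowest weight member has cohomology of type $(k_\al,0)$ with $2(g-\al)=d_0-1$.

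\subsection{Packets over $\QQ_p$}
We identify supercuspidal representations of general linear groups with irreducible representations of the Weil group. We write $S_m$ for the $m$-dimensional representation of Deligne's $\SL_2$. Let $\psi$ now be a local parameter.

\smallskip
(A3) The packet $\Pi(\psi)$ is multiplicity free \cite{Moe11}. It contains the $L$-packet attached to $\psi$, compatibly with the characters \cite[Proposition 7.4.1]{Art13}. It has a member with a $K$-fixed vector if and only if $\psi$ is unramified, and this member has trivial character \cite[Lemma 4.1.1]{Tai17}. If $\psi$ is trivial on Deligne's $\SL_2$, the packet is the Aubert dual of a tempered one, and every character of the component group occurs \cite{AGIKMS}.

(A4) Let $\pi^c$ be the conjugate of $\pi\in\Pi(\psi)$ by $\op{diag}(1_g,c1_g)$, where $c\in\QQ_p^\times$. Then $\pi^c\in\Pi(\psi)$, and for an involution $s$ centralizing $\psi$
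$$
 \langle s,\pi^c\rangle=\det(\psi^{s=-1})(c)\,\langle s,\pi\rangle .
$$
This follows from the endoscopic character identities, as the conjugation multiplies the transfer factor by the displayed sign; see \cite{Xu21}.

(A5) (M\oe glin; see \cite{Xu17}.) The parameter $\phi_\sigma$ of a supercuspidal representation $\sigma$ is a sum, over distinct self-dual $\xi$, of terms
$$
 \xi\otimes(S_1\oplus S_3\oplus\dots\oplus S_{2m-1})\quad\text{or}\quad\xi\otimes(S_2\oplus S_4\oplus\dots\oplus S_{2m}),
$$
according as $\xi$ is orthogonal or symplectic. The character of $\sigma$ is $-1$ on each summand $\xi\otimes S_2$. If $\xi$ is unitary and the induced representation $\xi|\cdot|^x\rtimes\sigma$ is reducible for some real $x\ge1$, then $\xi\otimes S_{2x-1}\subset\phi_\sigma$.

(A6) \cite{Moe09} Let $\lambda_\psi$ be the representation of the Weil group obtained from $\psi$ by replacing each $S_m$ and each $[m]$ by $|\cdot|^{(m-1)/2}\oplus\dots\oplus|\cdot|^{(1-m)/2}$. If $\pi\in\Pi(\psi)$ has cuspidal support $\xi_1\otimes\dots\otimes\xi_r\otimes\sigma$, then
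$$
 \lambda_\psi=\lambda_{\phi_\sigma}\oplus\bigoplus_i(\xi_i\oplus\xi_i^\vee).
$$

Fixed vectors can be detected on the cuspidal support, by the following standard lemma.

\begin{lm}\label{lm:fixed}
Let $\pi$ be an irreducible subrepresentation of the representation induced from a supercuspidal representation $\varsigma$ of a standard Levi subgroup $L$. If $\pi^J\ne0$ for an open normal subgroup $J\subset K$, then $\varsigma^{J\cap L}\ne0$. For $J=K(p)$ the converse holds.
\end{lm}
\begin{proof}
By the Iwasawa decomposition, a non-zero function in the induced representation is non-zero at a point of $K$. If the function is fixed by $J$, its value there is fixed by $J\cap L$. Conversely, $\varsigma$ is a quotient of the Jacquet module of $\pi$, and $K(p)$ has an Iwahori factorization. By Jacquet's lemma $\pi^{K(p)}$ maps onto $\varsigma^{K(p)\cap L}$.
\end{proof}

Recall also that a supercuspidal representation of $\GL_m(\QQ_p)$ has a vector fixed by $1+pM_m(\ZZ_p)$ if and only if its parameter is tame.

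\section{Vanishing of differential forms for odd $\al$}\label{sec:van}
We apply (A4) with $c=-1$. The delicate prime is $2$.

\begin{lm}\label{lm:conj}
Let $\pi$ be an irreducible smooth representation of $\Sp_{2g}(\QQ_p)$ with a non-zero vector fixed by $K$ if $p$ is odd, or by $K(2,4)$ if $p=2$. Then $\pi$ is isomorphic to its conjugate by $\delta=\op{diag}(1_g,-1_g)$.
\end{lm}
\begin{proof}
The element $\delta$ normalizes $K$ and commutes with diagonal matrices. By the Cartan decomposition it acts trivially on the spherical Hecke algebra, which settles the case of odd $p$.

Let $p=2$, and let $\omega$ be the symplectic form. For $v=(x,y)\in\FF_2^{2g}$ define a character of the group $1+2M_{2g}(\ZZ_2)$ by
$$
 \chi_v(1+2X)=(-1)^{\omega(v,Xv)}.
$$
The restrictions of the $\chi_v$ to $K(2)$ are the $2^{2g}$ characters of $K(2)/K(2,4)$. We have $\chi_v(k^{-1}hk)=\chi_{kv}(h)$ for $k\in K$, and $\chi_v(\delta)=(-1)^{x\cdot y}$.

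Let $E=\bigoplus E_v$ be the corresponding decomposition of $\pi^{K(2,4)}$, and let $P$ be the projection onto $E$. Let $T$ act on $E_v$ by $\chi_v(\delta)$. We claim that
\begin{equation}\label{eq:T}
 P\pi(\delta\gamma\delta^{-1})|_E=T\,P\pi(\gamma)\,T\qquad\text{for all }\gamma\in\Sp_{2g}(\QQ_2).
\end{equation}
As $K$ and $\delta$ normalize $K(2,4)$, it is enough to check this for $\gamma\in K$ and for $\gamma=t=\op{diag}(2^{m_1},\dots,2^{m_g},2^{-m_1},\dots,2^{-m_g})$ with $m_i\ge0$.

An element $k\in K$ maps $E_v$ to $E_{kv}$. The element $k^{-1}\delta k\delta^{-1}\in K(2)$ acts on $E_v$ by $\chi_{kv}(\delta)\chi_v(\delta)$. This gives \eqref{eq:T} for $k$.

The element $t$ commutes with $\delta$. Suppose that $P\pi(t)$ has a non-zero component from $E_v$ to $E_{v'}$, where $v'=(x',y')$. Then $\chi_{v'}(tht^{-1})=\chi_v(h)$ whenever $h$ and $tht^{-1}$ lie in $K(2)$. Apply this to the two long root subgroups with index $i$. If $m_i=0$ we get $(x_i,y_i)=(x_i',y_i')$, and if $m_i>0$ we get $y_i=x_i'=0$. Hence $x\cdot y=x'\cdot y'$, which gives \eqref{eq:T} for $t$.

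By \eqref{eq:T}, the $K(2,4)$-invariants of $\pi$ and of its conjugate are isomorphic non-zero modules over the Hecke algebra. So the two representations are isomorphic.
\end{proof}

\begin{prop}\label{prop:parity}
Let $n$ be even, let $-1$ be a square modulo $n$, and let $\al$ be odd. If $\pi$ contributes to $\Omega^{k_\al}(\Gamma_g(n,2n))$, then its parameter has $m_0\ge3$. In particular this space is zero if $3\al\le2g$.
\end{prop}
\begin{proof}
By (A2) we have $d_0=d$. Suppose that $\Pi_0$ is a character $\chi$. The complement of $\chi_\infty[d]$ in $\psi_\infty$ is a sum of terms $I_j[e_j]$, with $I_j$ irreducible of dimension two and $\sum e_j=\al$. Here $I_j$ is orthogonal for odd $e_j$ and symplectic for even $e_j$. Taking determinants gives $\chi_\infty(-1)=(-1)^\al=-1$.

On the other hand, every $\pi_p$ is isomorphic to its conjugate by $\delta$. If $p$ is an odd divisor of $n$, then $-1$ is a square in $\QQ_p$ and the conjugation is inner. At the other primes Lemma \ref{lm:conj} applies, since $4\nmid n$.

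Let $s=\prod_{i\ne0}s_i$, so that $\det(\psi_p^{s=-1})=\chi_p$. As the packet is multiplicity free, (A4) gives $\chi_p(-1)=1$ for all primes $p$. This contradicts $\prod_v\chi_v(-1)=1$. Hence $m_0\ge3$, so $3d\le2g+1$, which means $3\al>2g$.
\end{proof}

The next result shows that the passage to $\Gamma_g^*(2,4)$ in \cite{DFGPS} cannot be avoided in genus four.

\begin{prop}\label{prop:four}
$\Omega^9(\Gamma_4(2,4))=0$.
\end{prop}
\begin{proof}
Here $\al=d=3$. By Proposition \ref{prop:parity}, a representation $\pi$ contributing to this space has parameter $\Pi_0[3]$, with $\Pi_0$ cuspidal on $\GL_3$ of weights $0,\pm3$. By (A3), $\Pi_0$ is unramified at odd primes.

We claim that its parameter $\phi$ at $2$ is tame. If not, then $\phi$ is trivial on Deligne's $\SL_2$, because it takes values in $\SO_3(\CC)$. Let $\xi$ be a wildly ramified constituent of $\phi$. In $\lambda_{\psi_2}=\phi|\cdot|\oplus\phi\oplus\phi|\cdot|^{-1}$, the representations $\xi$ and $\xi|\cdot|$ have the same positive multiplicity. By Lemma \ref{lm:fixed}, all $\xi_i$ in the cuspidal support of $\pi_2$ are tame. By (A6), the two multiplicities are therefore equal and positive in $\lambda_{\phi_\sigma}$ as well. By (A5) they differ by one, a contradiction.

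Now view $\Pi_0$ as a parameter for $\SL_2$. It is cuspidal, so every member of its packet is automorphic. The tame parameter $\phi$ lifts to a tame parameter of $\GL_2(\QQ_2)$, so its packet has a member with a $K(2)$-fixed vector. Choose this member at $2$, the spherical member at odd primes, and the holomorphic discrete series at infinity. We obtain a non-zero cusp form of weight $4$ for the principal congruence subgroup of level $2$ in $\SL_2(\ZZ)$. There is no such form.
\end{proof}

\section{A construction of differential forms for odd $\al$}\label{sec:new}
In this section $q$ is $2$ or a prime congruent to $1$ modulo $4$. We use parameters of the form
$$
 \Ad f[d]\oplus h[\al-d],
$$
where $f$ and $h$ are elliptic eigenforms and $\Ad f$ is the adjoint lift to $\GL_3$. For $d=1$ this is the shape of the Miyawaki--Ikeda lift \cite{Ike06}. We choose $f$ and $h$ supercuspidal at $q$, matched so that both signs in (A1) are available in level $q$.

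Let $\eta$ be the unramified quadratic character of $\QQ_q^\times$. Let $\theta$ be a character of $\FF_{q^2}^\times$ with $\theta^{q+1}=1\ne\theta^2$, viewed as a character of tame inertia. Exactly two self-dual irreducible representations of the Weil group restrict to $\theta\oplus\theta^{-1}$ on inertia. One of them, $\xi_+=\xi_+(\theta)$, is orthogonal with determinant $\eta$. The other, $\xi_-=\xi_-(\theta)$, is symplectic.

\begin{lm}\label{lm:cusp}
Let $\sigma$ be a supercuspidal representation of $\Sp_2(\QQ_q)$ with parameter $\xi_+\oplus\eta$, or of $\Sp_6(\QQ_q)$ with parameter $\xi_+\oplus\eta\oplus(\xi_-\otimes S_2)$. Then $\sigma$ or its conjugate $\sigma^q$ has a non-zero $K(q)$-fixed vector.
\end{lm}
\begin{proof}
By (A5), each of the two $L$-packets has at most two supercuspidal members. They are $\sigma$ and $\sigma^q$, which are distinct by (A4) since $\det\xi_+(q)=-1$. So it suffices to construct one supercuspidal member with a fixed vector. We follow the method of Lust and Stevens \cite{LS16}. They assume that $q$ is odd, but the steps needed here hold for all $q$.

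Let $t\in\{1,2\}$ and $m=t(t+1)/2$. Let $\kappa$ be the cuspidal representation of $\GL_2(\FF_q)$ contained in $\xi_\pm$, and let $\zeta^{\pm1}$ be the eigenvalues of its semisimple label. Consider the semisimple class in $\SO_{2m+1}(\FF_q)$ in which $\zeta$ and $\zeta^{-1}$ each have multiplicity $m$. Since $\zeta^{q+1}=1\ne\zeta^2$, its centralizer is the twisted Levi subgroup $U_m$. This group has a cuspidal unipotent character. Under Lusztig's Jordan decomposition \cite{Lus77} it corresponds to a cuspidal representation $\kappa_t$ of $\Sp_{2m}(\FF_q)$. Compact induction of $\kappa_t$ from $K$ gives a supercuspidal representation $\sigma_t$ with $K(q)$-fixed vectors.

We compute the reducibility points of $\sigma_t$. Inflate $\kappa\otimes\kappa_t$ to the parahoric subgroup of $\Sp_{2m+4}(\ZZ_q)$ with reductive quotient $\GL_2\times\Sp_{2m}$. By Morris \cite{Mor93,Mor99}, this is a type for the representations $\xi|\cdot|^x\rtimes\sigma_t$, where $\xi$ is a unitary unramified twist of $\xi_+$ and $x\in\RR$. Its Hecke algebra has two generators, with relations $(T_i+1)(T_i-q_i)=0$. Here $q_1$ and $q_2$ are the ratios of the degrees of the two constituents of the Harish-Chandra induction of $\kappa\otimes\kappa_t$ to $\Sp_{2m+4}(\FF_q)$ and to $\Sp_4(\FF_q)\times\Sp_{2m}(\FF_q)$ respectively. The Jordan decomposition preserves these ratios, so they can be computed in $U_{m+2}$ and $U_2$. This gives $q_1=q^{2t+1}$ and $q_2=q$ \cite{Lus77}.

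Reducibility corresponds to the four characters of this algebra. On them $|T_1T_2|/\sqrt{q_1q_2}$ takes the values $(q_1q_2)^{\pm1/2}$ and $(q_1/q_2)^{\pm1/2}$, and this quantity equals $q^{\pm2x}$ (compare \cite[\S3.2]{Blo12}). So there is reducibility, for suitable $\xi$, at $x=(t+1)/2$ and at $x=t/2$.

By (A5), the point $x=1$ shows that $\xi_+\subset\phi_{\sigma_t}$. For $t=2$, the point $x=3/2$ shows that $\xi_-\otimes S_2\subset\phi_{\sigma_t}$. One dimension is left, and it is $\eta$ because the determinant is trivial.
\end{proof}

\begin{prop}\label{prop:local}
Let $\psi=(\xi_+\oplus\eta)[d]\oplus\xi_-[e]^{\oplus j}$, where $e>0$ is even and either $j\le1$ or $j=e=2$. Then $\Pi(\psi)$ has a member $\pi$ with $\pi^{K(q)}\ne0$. If $j\ge1$ and $s$ acts by $-1$ on one copy of $\xi_-[e]$ only, the sign $\langle s,\pi\rangle$ can be prescribed.
\end{prop}
\begin{proof}
If $j\ge1$, the element $s$ is non-trivial in the component group. By the last assertion of (A3) we can choose $\pi\in\Pi(\psi)$ with the prescribed sign, if there is one. Let $\xi_1\otimes\dots\otimes\xi_r\otimes\sigma$ be its cuspidal support. By (A6), the $\xi_i$ are tame.

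The self-dual representations $\xi_+$ and $\eta$ occur exactly once in $\lambda_\psi$, hence exactly once in $\lambda_{\phi_\sigma}$. By (A5),
$$
 \phi_\sigma=\xi_+\oplus\eta\oplus\xi_-\otimes(S_2\oplus\dots\oplus S_{2m})
$$
for some $m\ge0$. If $m\ge2$, then $\lambda_\psi$ contains $\xi_-|\cdot|^{1/2}$ twice and also contains $\xi_-|\cdot|^{3/2}$. Our hypothesis excludes this, so Lemma \ref{lm:cusp} applies to $\sigma$.

By Lemma \ref{lm:fixed}, one of $\pi$ and $\pi^q$ has a $K(q)$-fixed vector. By (A4), both lie in $\Pi(\psi)$, and they have the same sign at $s$ because $\det\xi_-=1$.
\end{proof}

We also need elliptic eigenforms with these local components.

\begin{lm}\label{lm:elliptic}
Let $l\ge4$ be even, with $l\ne4,8$ if $q=2$. There is a cuspidal representation of $\PGL_2$ of weight $l$ that is unramified outside $q$ and has parameter $\xi_-(\theta)$ at $q$.
\end{lm}
\begin{proof}
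The representation $\xi_-(\theta)$ is compactly induced from a cuspidal representation $\kappa$ of $\PGL_2(\FF_q)$, of dimension $q-1$. So we need a non-zero $\kappa$-valued cusp form of weight $l$ for $\op{PSL}_2(\ZZ)$. If $q=2$, then $\kappa$ is the sign character, and we multiply $\Delta^{1/2}$ by a non-zero form of level one and weight $l-6$.

Let $q\equiv1\bmod4$, and put $W=\kappa\otimes\Sym^{l-2}\CC^2$. The representation $\kappa$ is self-dual and has no unipotent invariants. By Eichler--Shimura, twice the dimension of the space of cusp forms is
$$
 \dim H^1(\op{PSL}_2(\ZZ),W)=\dim W-\dim W^{\gamma_2}-\dim W^{\gamma_3},
$$
where $\gamma_2$ and $\gamma_3$ are the generators of orders two and three. The trace of $\gamma_2$ on $W$ is zero, because $\gamma_2$ is regular and split modulo $q$. The trace of $\gamma_3$ is at most $2$ in absolute value. So the right side is at least $(\dim W-8)/6$, which is positive as $\dim W\ge12$.
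\end{proof}

\begin{prop}\label{prop:new}
Let $\al$ be odd with $2g/3<\al\le g$. If $q=2$, assume $\al\ge5$. Then $\Omega^{k_\al}(\Gamma_g(q))\ne0$.
\end{prop}
\begin{proof}
We have $\al\ge3$, and $e:=\al-d$ is even and non-negative. Suppose first that $(q,\al)\ne(2,7)$. Let $\mu$ be a character of $\FF_{q^2}^\times$ of order $q+1$, and put $\theta=\mu^2$. By Lemma \ref{lm:elliptic} there are $f$ and $h$ of weight $\al+1$, unramified outside $q$, with parameters $\xi_-(\mu)$ and $\xi_-(\theta)$ at $q$. Then $\Ad f$ has parameter $\xi_+(\theta)\oplus\eta$ at $q$. It is cuspidal, since otherwise it would contain a non-trivial quadratic character unramified at every prime.

Put $\psi=\Ad f[d]\oplus h[e]$, omitting the second term if $e=0$, and let $r=g-\al$. The non-negative weights of the first term are the integers in $[0,r]$ and $[\al-r,g]$. Those of the second are the integers in $[r+1,\al-r-1]$. By (A2) we may take $\pi_\infty=L_\al$. At $p\ne q$ we take the spherical member. The formula (A1) imposes at most one sign on $\pi_q$, and Proposition \ref{prop:local} provides a member with this sign and a $K(q)$-fixed vector. The resulting representation is discrete automorphic, as required.

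For $(q,\al)=(2,7)$ we have $7\le g\le10$. Let $f_l$ be a form of weight $l$ given by Lemma \ref{lm:elliptic}, and let $u$ be the newform of weight $8$ on $\Gamma_0(2)$. We use the parameters
$$
\begin{array}{ll}
g=7:\ \Ad u\oplus u[6], & g=8:\ \Ad f_6[3]\oplus f_6[2]\oplus f_{16}[2],\\[2pt]
g=9:\ \Ad f_6[5]\oplus f_{18}[2],\quad & g=10:\ \Ad u[7].
\end{array}
$$
Each has weights $0,\pm1,\dots,\pm g$ and $d_0=d$. For $g=9$ we argue as above. For $g=8$ the right side of (A1) is $1$ for both $i$, and both signs at infinity are $-1$. The two $s_i$ have the same image in the component group at $2$, so Proposition \ref{prop:local} applies with $j=e=2$ and sign $-1$.

The parameter of $u$ at $2$ is $\chi\otimes S_2$, with $\chi$ unramified and $\chi^2=1$. For $g=7,10$ we let $\pi_2$ be the unique member of the $L$-packet attached to $\psi_2$, which has trivial character. It is a Langlands quotient built from unramified twists of Steinberg representations. So it has vectors fixed by an Iwahori subgroup, and hence by $K(2)$. For $g=10$ there is no sign condition.

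For $g=7$ the sign at infinity is $-1$, so we need $\ep(\frac12,u\times\Ad u)=-1$. At infinity the tensor product is the sum of the parameters of the discrete series of weights $22$, $8$ and $8$, with root number $i^{22+8+8}=-1$. At $2$ it is $\chi\otimes(S_4\oplus S_2)$, with root number $(-\chi(2))^{3+1}=1$. So the condition holds.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:principal}}]
Vanishing in case (i) follows from Proposition \ref{prop:parity}, applied to $n$ if $n$ is even and to $2n$ if $n$ is odd. For $(g,n)=(2,2),(2,3),(3,2)$ the variety $\calA_g(\Gamma_g(n))$ is rational. Indeed it is birational to the Igusa quartic, the Burkhardt quartic, and the moduli space of seven ordered points in the plane respectively \cite{HS02,DO88}. The remaining cases of (ii) and (iii) follow from Propositions \ref{prop:sing} and \ref{prop:four}.

Suppose that none of (i)--(iii) holds. Proposition \ref{prop:theta} gives a non-zero form unless $\al$ is odd and $-1$ is a square modulo $n$. In that case $3\al>2g$. If $n>2$, then $n$ has a prime divisor $q\equiv1\bmod4$. If $n=2$, then $\al\ge5$, because $\al=3$ forces $g\in\{3,4\}$, which is in (iii). In both cases Proposition \ref{prop:new} applies.
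\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:igusa}}]
The vanishing statements are Propositions \ref{prop:parity} and \ref{prop:four}. In the other cases for $\Gamma_g(n,2n)$, Theorem \ref{thm:principal} gives a form for $\Gamma_g(n)$, with three exceptions. These are $(n,g,\al)=(2,3,2)$, $(2,6,2)$, and $(4,g,1)$ with $g$ odd. They are covered by parts (a), (b) and (c) of Proposition \ref{prop:igusa} respectively. For $\Gamma_g^*(2,4)$ with $g$ even, the case of even $\al$ follows from that of $\Gamma_g(2,4)$, and the case of odd $\al$ is Proposition \ref{prop:igusa}(a).
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:N-1}}]
For $\al=g-1$, condition (i) forces $g=2$. The first two assertions can now be read off from the theorems. For $g\ge5$, the congruence subgroup property shows that a maximal proper normal subgroup of finite index is $\pm\Gamma_g(p)$ for a prime $p$. As $-1$ acts trivially on $\calH_g$, the last assertion follows from Theorem \ref{thm:principal}.
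\end{proof}

\end{document}
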